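\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\cD}{{\cal D}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\emp}{\emptyset}
\newcommand{\sbe}{\subseteq}
\newcommand{\setm}{\setminus}
\newcommand{\jn}{\vee}
\newcommand{\mt}{\wedge}

\begin{document}

\title{The Order Ideal Lemma via an exchange argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Order Ideal Lemma of Liang and Sagan compares the sizes of two order ideals in a finite distributive lattice with the size of their intersection. They deduce it from the FKG inequality and use it to obtain many log-concavity and log-convexity results. We prove it directly in a few lines, by choosing an ideal of minimum weight and comparing it with two neighboring ideals. No induction, auxiliary inequality, or limit is needed. The same exchange gives short proofs of the FKG inequality itself and of the equality conditions for it recently found by Chan and Pak.
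\end{abstract}

\section{Introduction}

A real sequence $(a_n)_{n\ge0}$ is called {\em log-concave} when $a_n^2\ge a_{n-1}a_{n+1}$ for every $n\ge1$, and {\em log-convex} when all these inequalities are reversed. Liang and Sagan~\cite{LS} established one property or the other for the Catalan and Motzkin numbers, order polynomials, descent polynomials, and many other sequences. Their arguments rest on a single inequality about distributive lattices, and the aim of this note is to give that inequality a simpler proof.

We first fix terminology, referring to Stanley's text~\cite{Sta} for background. Posets are assumed finite throughout. A subset $K$ of a poset is a {\em lower ideal} if $y\preceq x\in K$ forces $y\in K$, and an {\em upper ideal} if $y\succeq x\in K$ forces $y\in K$. Complementation interchanges the two kinds. A {\em lattice} is a poset in which any two elements have a greatest lower bound $x\mt y$ and a least upper bound $x\jn y$. It is {\em distributive} if $x\mt(y\jn z)=(x\mt y)\jn(x\mt z)$ always holds. Here is the main theorem of~\cite{LS}.

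\begin{thm}[The Order Ideal Lemma]
\label{oil}
Let $I$ and $J$ be ideals of a finite distributive lattice $L$.
\begin{enumerate}
\item[(a)] If both are lower, or both are upper, then
$$
|I|\cdot|J|\le|I\cap J|\cdot|L|.
$$
\item[(b)] If one is lower and the other is upper, then
$$
|I|\cdot|J|\ge|I\cap J|\cdot|L|.
$$
\end{enumerate}
\end{thm}

The link with sequences comes from arranging that $|L|=a_{n+1}$, $|I|=|J|=a_n$, and $|I\cap J|=a_{n-1}$.

For Boolean lattices the theorem goes back to Harris~\cite{Har} and Kleitman~\cite{Kle}. Liang and Sagan obtain the general case from the inequality of Fortuin, Kasteleyn, and Ginibre~\cite{FKG}, and point out that part (a) is recorded by Daykin, Kleitman, and West~\cite{DKW}. There are three standard routes to it.
\begin{enumerate}
\item The proof in~\cite{FKG} is an induction which splits $L$ into the elements above an atom and the rest. Specialized to Theorem~\ref{oil}, it is the shortest earlier proof we know. It invokes the induction hypothesis once in each part, and twice more to compare the densities of $I$ and of $J$ in the two parts. The four resulting inequalities are then combined by Chebyshev's sum inequality.
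\item One can go through the four functions theorem of Ahlswede and Daykin~\cite{AD}, as in~\cite[Chapter 6]{AS}. This is an induction on a stronger statement, whose base case is a nonlinear inequality in eight real variables.
\item The proofs of Holley~\cite{Hol} and of Bakry and Michel~\cite{BM} construct a Markov process which respects the order, and then use its convergence to equilibrium.
\end{enumerate}

Our strategy is to fix $J$ and regard $|I\cap J|\cdot|L|-|I|\cdot|J|$ as an additive weight of $I$. Any lower ideal other than $\emp$ and $L$ has a piece which can be removed, and a copy of that piece one step higher which can be added. Comparing the two pieces shows that the minimum weight is attained at $\emp$ or $L$, where it is zero.

This argument is closest to the third route. The two neighbors of an ideal are its preimages under the order-preserving single-element updates which underlie Holley's coupling, and which Propp and Wilson~\cite{PW} use for sampling from distributive lattices. Improving an extremal family by moving part of its boundary is also a familiar idea, seen for instance in the pushing-pulling method of Ahlswede and Khachatrian~\cite{AK}. What we have not found elsewhere is the observation that one such move, applied to an ideal of minimum weight, replaces the entire induction or limit.

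The next section contains the complete proof of Theorem~\ref{oil}, and the later ones are supplements. Section~\ref{fkg} adapts the argument to the FKG inequality. In Section~\ref{eq} we use it to determine when equality holds. Two questions are posed in Section~\ref{fd}.

\section{Proof of the Order Ideal Lemma}
\label{prf}

\subsection{The exchange}

For a poset $P$, let $\cD(P)$ be the family of its lower ideals, ordered by inclusion. This family is closed under union and intersection. Birkhoff's theorem~\cite[Theorem 3.4.1]{Sta} says that every finite distributive lattice is isomorphic to some $\cD(P)$, so we take $L=\cD(P)$. This is only a convenience, as Subsection~\ref{ax} will show. Thus elements $x,y\in L$ are subsets of $P$, and for $p\in P$ we write $x+p=x\cup\{p\}$ and $x-p=x\setm\{p\}$.

Given a lower ideal $K$ of $L$ and $p\in P$, define
\begin{equation}
\label{AB}
A=\{x\in K\mid x+p\in L\setm K\}
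\qquad\text{and}\qquad
B=\{x+p\mid x\in A\}.
\end{equation}
No member of $A$ contains $p$, so $x\mapsto x+p$ is a bijection from $A\sbe K$ to $B\sbe L\setm K$. To illustrate, let $P=\{1,2,3\}$ have the single relation $1\prec3$, so that $L=\{\emp,1,2,12,13,123\}$. If $K=\{\emp,1,2,13\}$ and $p=2$, then $A=\{1,13\}$ and $B=\{12,123\}$.

\begin{lem}
\label{ex}
Both $K\setm A$ and $K\cup B$ are lower ideals of $L$. If $K\neq\emp,L$, then $p$ can be chosen so that $A$ and $B$ are nonempty.
\end{lem}
\begin{proof}
Suppose $x\in A$ and $x\sbe y\in K$. Then $y+p=y\cup(x+p)$ lies in $L$, and it is outside $K$ because $x+p$ is. So $y\in A$. Thus $A$ is an upper ideal of $K$, and $K\setm A$ is a lower ideal of $L$.

Next suppose $x\in A$ and $y\sbe x+p$, where $y\in L\setm K$. Then $y\not\sbe x$, so $y=(y\cap x)+p$ with $y\cap x\in K$. So $y\in B$. Thus $K\cup B$ is a lower ideal.

Finally, if $K\neq\emp,L$, let $y$ be minimal in $L\setm K$. It is nonempty since $\emp\in K$. If $p$ is a maximal element of $y$, then $y-p\in A$.
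\end{proof}

\begin{proof}[Proof of Theorem~\ref{oil}]
Give each $X\sbe L$ the weight
$$
w(X)=|X\cap J|\cdot|L|-|X|\cdot|J|.
$$
This is additive over disjoint unions, and $w(\emp)=w(L)=0$. Replacing either $I$ or $J$ by its complement changes the sign of $w(I)$. So both parts will follow if we show that $w(I)\ge0$ when $I$ and $J$ are lower ideals.

Among the lower ideals of minimum weight, let $K$ be a largest one. Suppose $K\neq\emp,L$, and take nonempty $A$ and $B$ as in Lemma~\ref{ex}. Comparing $K$ with $K\setm A$ and with the larger ideal $K\cup B$ gives
$$
w(A)\le0<w(B).
$$
But $|B|=|A|$, and $|B\cap J|\le|A\cap J|$ because $x+p\in J$ implies $x\in J$. So $w(B)\le w(A)$, a contradiction. Hence $K$ is $\emp$ or $L$, and $w(I)\ge w(K)=0$.
\end{proof}

\subsection{Avoiding Birkhoff's theorem}
\label{ax}

For a lower ideal $K\neq\emp,L$, the proof needed only nonempty sets $A\sbe K$ and $B\sbe L\setm K$ such that $K\setm A$ and $K\cup B$ are lower ideals, together with a bijection $A\to B$ which moves every element up. These can be built straight from the distributive law, so that the proof relies on no cited result.

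Choose $p\in L$ minimal such that $x\jn p\notin K$ for some $x\in K$. The maximum of $L$ has this property, so $p$ exists. Let $q\preceq p$ be the join of all $y\prec p$. By minimality, joining with any such $y$ maps $K$ into itself, and hence so does joining with $q$. Put
$$
A=\{x\in K\mid x\succeq q \text{ and } x\jn p\notin K\}
\qquad\text{and}\qquad
B=\{x\jn p\mid x\in K\}\setm K.
$$
Then $B\neq\emp$, and $A$ is an upper ideal of $K$. If $y\preceq x\jn p$ with $x\in K$, then $y=(y\mt x)\jn(y\mt p)$. This lies in $K$ when $y\mt p\prec p$, and in $K\cup B$ when $y\mt p=p$. So $K\cup B$ is a lower ideal.

The map $x\mapsto x\jn p$ takes $A$ onto $B$, since $x\jn p=(x\jn q)\jn p$. To see that it is injective, let $x,y\in A$ satisfy $x\jn p=y\jn p$. As $p\not\preceq x$, we have $x\mt p\preceq q\preceq y$. Therefore
$$
x=x\mt(y\jn p)=(x\mt y)\jn(x\mt p)\preceq y,
$$
and $x=y$ by symmetry.

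\section{The FKG inequality}
\label{fkg}

The exchange works for other measures besides counting measure. Call $\mu:L\to\bbR_{\ge0}$ {\em log-supermodular} if $\mu(x)\mu(y)\le\mu(x\mt y)\mu(x\jn y)$ for all $x,y\in L$, and call $f:L\to\bbR$ {\em decreasing} if $x\preceq y$ implies $f(x)\ge f(y)$. As in~\cite{LS}, write
$$
S(f)=\sum_{x\in L}f(x)\mu(x).
$$

The one extra tool is summation by parts. For $w:L\to\bbR$ and $X\sbe L$, let $w(X)=\sum_{x\in X}w(x)$. If $h:X\to\bbR$ takes the values $t_1<\cdots<t_m$, then
\begin{equation}
\label{parts}
\sum_{x\in X}h(x)w(x)=t_1w(X)+\sum_{i=2}^m(t_i-t_{i-1})\,w(\{x\in X\mid h(x)\ge t_i\}).
\end{equation}
We state the inequality for two decreasing functions. The other monotone cases follow by changing signs.

\begin{thm}[\cite{FKG}]
\label{FKGthm}
If $\mu$ is log-supermodular on a finite distributive lattice $L$, and $f,g$ are decreasing, then
$$
S(f)\cdot S(g)\le S(fg)\cdot S(1).
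$$
\end{thm}
\begin{proof}
The support of $\mu$ is closed under meets and joins, so we may assume that $\mu>0$ and $L=\cD(P)$. Adding a constant to $g$ changes both sides equally, so we may also assume $S(g)=0$. Put $w(x)=g(x)\mu(x)$, so that $w(L)=0$. We must show $\sum_x f(x)w(x)\ge0$. By~\eqref{parts} it is enough to show that every lower ideal has nonnegative weight.

Let $K$ be any lower ideal of minimum weight, and let $p$ be such that the sets in~\eqref{AB} are nonempty. For $x\in A$ and $t\in\bbR$ define
$$
r(x)=\frac{\mu(x+p)}{\mu(x)}
\qquad\text{and}\qquad
A_t=\{x\in A\mid r(x)\ge t\}.
$$
If $x\sbe y$ are in $A$, then log-supermodularity for the pair $x+p$, $y$ says that $r(x)\le r(y)$. So $A_t$ is an upper ideal of $A$, and hence of $K$. Comparing $K$ with $K\setm A_t$ gives $w(A_t)\le0$, and comparing it with $K\cup B$ gives $w(B)\ge0$. Since $g$ is decreasing,
\begin{equation}
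\label{chain}
0\le w(B)=\sum_{x\in A}r(x)g(x+p)\mu(x)\le\sum_{x\in A}r(x)w(x)\le0,
\end{equation}
where the last step is~\eqref{parts} for the positive function $r$. Thus $K\cup B$ is a larger ideal of minimum weight. By Lemma~\ref{ex}, a largest such ideal must be $\emp$ or $L$, and so the minimum is zero.
\end{proof}

\section{Equality}
\label{eq}

Chan and Pak~\cite[Theorem 1.6]{CP} recently characterized equality in the FKG inequality. They deduce their result from a longer analysis of equality in the four functions theorem, and remark that the existing proofs of the inequalities do not readily yield it. It can be recovered by examining~\eqref{chain}.

\begin{thm}[\cite{CP}]
\label{eqthm}
Suppose $\mu>0$ in Theorem~\ref{FKGthm}. Then equality holds if and only if there is a decomposition $L\cong L_1\times L_2$ in which $f$ depends only on the first coordinate, $g$ depends only on the second, and $\mu(x_1,x_2)=\mu_1(x_1)\mu_2(x_2)$ for some functions $\mu_1,\mu_2$.
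\end{thm}
\begin{proof}
Given such a decomposition, all four sums factor and equality follows. For the converse, keep the notation and normalization of the previous proof. Call a lower ideal {\em tight} if its weight is zero, which we now know to be the minimum. Write $x\sim y$ when $x$ and $y$ belong to the same tight ideals. Since $S(fg)=0$, equation~\eqref{parts} shows that each set $\{x\mid f(x)\ge t\}$ is tight. So $x\sim y$ implies $f(x)=f(y)$.

For any tight $K$ and any $p\in P$, all the inequalities in~\eqref{chain} are equalities. This gives the following two facts, which are trivial if $A=\emp$.
\begin{enumerate}
\item[(i)] We have $g(x+p)=g(x)$ for all $x\in A$.
\item[(ii)] The ideals $K\cup B$, $K\setm A$, and all $K\setm A_t$ are tight.
\end{enumerate}

We first find some operations which preserve $\sim$. Let $u_p(x)=x+p$ if this set is in $L$, and $u_p(x)=x$ otherwise. Define $d_p(x)$ in the same way using $x-p$. Then $u_p^{-1}(K)=K\setm A$ and $d_p^{-1}(K)=K\cup B$. So by (ii), $x\sim y$ implies $u_p(x)\sim u_p(y)$ and $d_p(x)\sim d_p(y)$. Fix $z\in L$. Applying the $u_p$ for $p\in z$ in the order of a linear extension of $P$ sends every $x$ to $x\cup z$. Applying the $d_p$ for $p\notin z$ in the reverse order sends every $x$ to $x\cap z$. So these two maps also preserve $\sim$.

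Let $Q$ consist of those $p\in P$ such that $p\in y\setm x$ for some $x\sim y$, and let $R=P\setm Q$. For such $p,x,y$, taking the union with $z$ and then the intersection with $z+p$ shows that
\begin{equation}
\label{Q}
z\sim z+p\quad\text{whenever $p\in Q$ and $z,\ z+p\in L$.}
\end{equation}

Now suppose $p'$ covers $p$ in $P$, and let $x=\{s\in P\mid s\prec p'\}-p$. Then $x$, $x+p$, and $x+p+p'$ are in $L$, while $x+p'$ is not. If $p\in Q$, apply $u_{p'}$ to the relation $x\sim x+p$. If $p'\in Q$, apply $d_p$ to the relation $x+p\sim x+p+p'$. In either case we get $x\sim x+p+p'$, so both $p$ and $p'$ are in $Q$. Hence no element of $Q$ is comparable to an element of $R$, and $x\mapsto(x\cap R,\,x\cap Q)$ is an isomorphism $L\cong\cD(R)\times\cD(Q)$. Repeated use of~\eqref{Q} gives $x\sim x\cap R$, and so $f(x)=f(x\cap R)$.

It remains to treat $g$ and $\mu$. Let $p\in R$, and let $z$ and $z+p$ be distinct elements of $L$. Then $z\not\sim z+p$, so $z\in A$ for some tight $K$. By (i) we have $g(z+p)=g(z)$. Since $z\cap R\sim z$, it follows from (ii) that $z\cap R$ lies in $A$ and in the same sets $A_t$ as $z$. In other words,
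$$
\frac{\mu(z+p)}{\mu(z)}=\frac{\mu((z\cap R)+p)}{\mu(z\cap R)}.
$$
Any $x\in L$ can be built from $x\cap Q$ by adding the elements of $x\cap R$ one at a time. We conclude that $g(x)=g(x\cap Q)$ and $\mu(x)=\mu(x\cap R)\mu(x\cap Q)/\mu(\emp)$.
\end{proof}

Taking $\mu=1$, letting $f,g$ be indicator functions, and complementing any upper ideal, we obtain a test for strict log-concavity or log-convexity.

\begin{cor}
Equality holds in Theorem~\ref{oil} if and only if there is a decomposition $L\cong L_1\times L_2$ in which $I=I_1\times L_2$ and $J=L_1\times J_2$ for some $I_1\sbe L_1$ and $J_2\sbe L_2$. In particular, the inequality is strict if $L$ is not a product of two smaller lattices and $I,J\neq\emp,L$.\hfill\qed
\end{cor}

\section{Future directions}
\label{fd}

Our argument uses the fact that, once $J$ is fixed, the inequality is linear in $I$ and is an equality for the two trivial ideals. We do not know a formulation of the four functions theorem~\cite{AD} with the same features. One would be of interest, since it might also shorten the proof of the more general equality conditions in~\cite{CP}.

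\begin{ques}
Can the four functions theorem be proved by an exchange argument?
\end{ques}

Liang and Sagan also give a $q$-analogue of Theorem~\ref{oil}, which they derive from Bj\"orner's $q$-FKG inequality~\cite{Bjo}. There the weights are polynomials compared coefficient by coefficient. This order is only partial, so our choice of $K$ is not available as it stands.

\begin{ques}
Is there an extremal choice which proves the $q$-Order Ideal Lemma directly?
\end{ques}

\begin{thebibliography}{DKW79}

\bibitem[AD78]{AD}
R.~Ahlswede and D.~E. Daykin.
An inequality for the weights of two families of sets, their unions and intersections.
{\em Z. Wahrsch. Verw. Gebiete}, 43:183--185, 1978.

\bibitem[AK99]{AK}
R.~Ahlswede and L.~H. Khachatrian.
A pushing-pulling method: new proofs of intersection theorems.
{\em Combinatorica}, 19:1--15, 1999.

\bibitem[AS16]{AS}
N.~Alon and J.~H. Spencer.
{\em The Probabilistic Method}.
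Wiley, fourth edition, 2016.

\bibitem[BM92]{BM}
D.~Bakry and D.~Michel.
Sur les in\'egalit\'es FKG.
In {\em S\'eminaire de Probabilit\'es XXVI}, Lecture Notes in Math. 1526, pages 170--188. Springer, 1992.

\bibitem[Bj\"o11]{Bjo}
A.~Bj\"orner.
A $q$-analogue of the FKG inequality and some applications.
{\em Combinatorica}, 31:151--164, 2011.

\bibitem[CP26]{CP}
S.~H. Chan and I.~Pak.
Equality conditions for correlation inequalities.
Preprint, arXiv:2607.06275, 2026.

\bibitem[DKW79]{DKW}
D.~E. Daykin, D.~J. Kleitman, and D.~B. West.
The number of meets between two subsets of a lattice.
{\em J. Combin. Theory Ser. A}, 26:135--156, 1979.

\bibitem[FKG71]{FKG}
C.~M. Fortuin, P.~W. Kasteleyn, and J.~Ginibre.
Correlation inequalities on some partially ordered sets.
{\em Comm. Math. Phys.}, 22:89--103, 1971.

\bibitem[Har60]{Har}
T.~E. Harris.
A lower bound for the critical probability in a certain percolation process.
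{\em Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

\bibitem[Hol74]{Hol}
R.~Holley.
Remarks on the FKG inequalities.
{\em Comm. Math. Phys.}, 36:227--231, 1974.

\bibitem[Kle66]{Kle}
D.~J. Kleitman.
Families of non-disjoint subsets.
{\em J. Combin. Theory}, 1:153--155, 1966.

\bibitem[LS24]{LS}
J.~Liang and B.~E. Sagan.
Log-concavity and log-convexity via distributive lattices.
arXiv preprint, August 2024.

\bibitem[PW96]{PW}
J.~G. Propp and D.~B. Wilson.
Exact sampling with coupled Markov chains and applications to statistical mechanics.
{\em Random Structures Algorithms}, 9:223--252, 1996.

\bibitem[Sta12]{Sta}
R.~P. Stanley.
{\em Enumerative Combinatorics, Volume 1}.
Cambridge University Press, second edition, 2012.

\end{thebibliography}

\end{document}
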